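# How Evenly Can a Huffman Sequence Spread Its Energy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aperiodic autocorrelation of a Huffman sequence vanishes at every nonzero shift except the outermost one. These sequences tend to have very uneven amplitudes, and exactly constant amplitude is impossible beyond the shortest lengths. How small their peak-to-average power ratio (PAPR) can be is a question that goes back to their introduction in 1962. We prove that the least PAPR of a Huffman sequence of length $N$ tends to $1$ as $N\to\infty$, even when the entries are required to be real.

## I. Introduction

Huffman introduced his impulse-equivalent pulse trains in [1]. Their only autocorrelation sidelobe comes from the product of the two end entries, which no finite sequence can avoid. They were designed for pulse compression, and have more recently been used for system identification and noncoherent short-packet communication [2], [3]. Their drawback is the amplitude profile. A peak-limited transmitter delivers only the fraction $1/\mathrm{PAPR}$ of its available energy, and this fraction is called the energy efficiency of the sequence.

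The usual way to design a Huffman sequence of length $N$ is through its zeros. On each of $N-1$ equally spaced rays one chooses a zero on one of two reciprocal circles [1]. The task is to find a choice that spreads the energy evenly. Design procedures were given by Ackroyd [4], [5] and by Ojeda and Tacconi [6], and integer examples by Hunt and Ackroyd [7]. White, Hunt and Dresel [8] proved that, apart from the shortest lengths, the entries cannot all have the same modulus. We know of no proof that the PAPR can even stay bounded as $N$ grows.

Much more is known when the sidelobes need only be small. Kahane [9] constructed polynomials with unimodular coefficients and asymptotically constant modulus on the unit circle, and Bombieri and Bourgain [10] improved his error term. In 2026, such polynomials were obtained with coefficients $\pm1$ [11]. These results do not give Huffman sequences. Once the two circles and the rays are fixed, there are only finitely many Huffman sequences up to scaling, and it is not clear that any of them is close, entry by entry, to a given flat sequence. This leaves the question: *can the energy efficiency of Huffman sequences approach 100%?*

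We show that it can, at all large lengths and with real entries. The proof has two parts. First, every piecewise smooth all-pass frequency sweep with delays strictly inside the time window is imitated by a Huffman sequence. The error in each entry is of smaller order than the root mean square entry. Second, there is a real sweep of this kind whose Fourier coefficients have an almost optimal maximum.

The idea of letting the zeros imitate a sweep goes back to Ackroyd [4], [5]. We reach the required accuracy with the high-order one-bit quantizers of Daubechies and DeVore [12] and Güntürk [13]. In the second part, an almost binary polynomial on a torus is sampled along quadratic phases, and its harmonics are placed by a hypergraph matching. That outline, including the recursion for the polynomial, follows the method of [11] as we understand it, and we claim no novelty for it. We need a spectrum of modulus exactly one, so we prove a version suited to this purpose, with Gauss sums to equalize the harmonics.

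Section II fixes the terminology. Section III states the constructions and derives the main result, and Section IV concludes. The two longer proofs are in the appendices.

## II. Preliminaries and Definitions

### A. Correlation Functions

Throughout, $N=n+1$ and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. For a real sequence $\boldsymbol a=(a_0,\dots,a_n)$, the *aperiodic autocorrelation* at shift $0\le u\le n$ is

$$\rho(\boldsymbol a;u)=\sum_{k=0}^{n-u}a_ka_{k+u}.$$

It is the coefficient of $z^u$ in $A(z)A(1/z)$, where $A(z)=\sum_k a_kz^k$. For a 1-periodic function $f$ we write $\hat f(k)=\int_0^1f(\theta)e(-k\theta)\,d\theta$.

### B. Huffman Sequences

**Definition 1.** A sequence $\boldsymbol a$ with $a_0a_n\ne0$ is a *Huffman sequence* if $\rho(\boldsymbol a;u)=0$ for $0<u<n$. Its *energy* is $E=\rho(\boldsymbol a;0)$, and

$$\mathrm{PAPR}(\boldsymbol a)=\frac{N\max_ka_k^2}{E}\ge1 .$$

**Example 1.** The sequence $(1,2,2,-2,1)$ has autocorrelations $14,0,0,0,1$. It is a Huffman sequence with PAPR $10/7$.

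Let $\theta_j=(j-\tfrac12)/n$ and $\zeta_j=e(\theta_j)$ for $1\le j\le n$. The $\zeta_j$ are the roots of $z^n=-1$.

**Lemma 2** ([1])**.** Let $0<r<1$, and let $I\subseteq\{1,\dots,n\}$ be invariant under $j\mapsto n+1-j$. Put

$$B_I(z)=\prod_{j\in I}\frac{z-r\zeta_j}{1-r\bar\zeta_jz},\qquad A_I(z)=(1+r^nz^n)B_I(z).$$

Then $A_I$ is a real polynomial of degree $n$. Its coefficients form a Huffman sequence with energy $1+r^{2n}$ and outermost sidelobe $r^n$.

*Proof.* Since $1+r^nz^n=\prod_{j=1}^n(1-r\bar\zeta_jz)$, the function $A_I$ is a polynomial of degree $n$. It is real by the symmetry of $I$. On the unit circle $|B_I|=1$, so $|A_I|^2=1+r^{2n}+r^n(z^n+z^{-n})$. ∎

### C. Sweeps

**Definition 3.** A *sweep plan* consists of a number $\delta\in(0,\frac12)$, points $0=\alpha_0<\dots<\alpha_m=\frac12$, and real functions $\Psi_i\in C^\infty[\alpha_{i-1},\alpha_i]$ with

$$\delta\le\Psi_i'\le1-\delta .$$

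A *sweep of order $n$* for this plan is a 1-periodic function $f$ with $f(-\theta)=\overline{f(\theta)}$ and

$$f(\theta)=e\big(n\Psi_i(\theta)+c_i\big)\qquad(\alpha_{i-1}<\theta<\alpha_i).$$

The real constants $c_i$ are arbitrary and may depend on $n$. The plan does not depend on $n$.

Thus a sweep has modulus one and real Fourier coefficients. Its group delay at frequency $\theta$ is $n\Psi_i'(\theta)$. Both the phase and the delay may jump at the points $\alpha_i$.

## III. Constructions of Huffman Sequences with Low PAPR

We first show that the finitely many choices in Lemma 2 suffice to imitate any sweep.

**Theorem 4.** Fix a sweep plan, and let $r=\exp(-2\pi n^{-3/4})$. For every large $n$ and every sweep $f$ of order $n$ for this plan, there is a real Huffman sequence $\boldsymbol a$ of length $n+1$, with energy $1+r^{2n}$ and outermost sidelobe $r^n$, such that

$$\max_{0\le k\le n}|a_k-\hat f(k)|=O(n^{-2/3}).$$

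The implied constant depends only on the plan.

*Proof.* See Appendix A. ∎

The root mean square entry of $\boldsymbol a$ is about $n^{-1/2}$. The error in Theorem 4 therefore has no effect on the limiting PAPR, and it remains to find a good sweep.

**Example 2.** Take one piece with $\Psi_1'(\theta)=\delta+2(1-2\delta)\theta$. By stationary phase, away from the ends of the sweep, $\hat f(k)$ behaves like $\sqrt{2/((1-2\delta)n)}$ times the cosine of a quadratic phase. The crest of the cosine costs a factor $2$ in PAPR. To remove this factor, many sweeps must be active at the same time, with phases arranged so that their sum is almost two-valued.

**Theorem 5.** For every $\varepsilon>0$ there is a sweep plan with the following property. For every large $n$, some sweep $f$ of order $n$ for this plan satisfies

$$\max_{0\le k\le n}|\hat f(k)|\le\frac{1+\varepsilon}{\sqrt n}.$$

*Proof.* See Appendix B. ∎

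Together, the two theorems give the main result.

**Corollary 6.** For every $\varepsilon>0$ and every sufficiently large $N$, there is a real Huffman sequence $\boldsymbol a$ of length $N$ with

$$\sum_ka_k^2=N,\qquad \max_k|a_k|\le1+\varepsilon,\qquad \sum_k(|a_k|-1)^2\le2\varepsilon N .$$

Its only sidelobe is at most $N\exp(-2\pi(N-1)^{1/4})$. In particular, the infimum of the PAPR over real Huffman sequences of length $N$ tends to $1$.

*Proof.* Apply Theorem 5 with $\varepsilon/2$, and then Theorem 4. Rescale the resulting sequence to energy $N$. The scaling factor is at most $\sqrt N$, so

$$\max_k|a_k|\le\sqrt N\Big(\frac{1+\varepsilon/2}{\sqrt n}+O(n^{-2/3})\Big)\le1+\varepsilon$$

for large $N$, and the sidelobe is at most $Nr^n$. Finally, $\sum_k|a_k|\ge N/(1+\varepsilon)$, which gives

$$\sum_k(|a_k|-1)^2=2N-2\sum_k|a_k|\le2\varepsilon N.\qquad∎$$

Real sequences are a special case of complex ones, so the limit is also $1$ for complex Huffman sequences. Table I compares Corollary 6 with the neighboring results.

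**Table I. Flat sequences, normalized to energy $N$**

| Source | Entries | Sidelobes at shifts $0<u<N-1$ | Existence |
|---|---|---|---|
| [9], [10] | complex, modulus $1$ | $o(N)$ | all large $N$ |
| [11] | $\pm1$ | $o(N)$ | all large $N$ |
| [8] | modulus $1$ | $0$ | impossible for large $N$ |
| Corollary 6 | real, modulus at most $1+o(1)$ | $0$ | all large $N$ |

## IV. Conclusion

Perfect aperiodic autocorrelation costs asymptotically nothing in peak power. At every large length there is a real Huffman sequence whose energy efficiency is close to 100%, and which is close in mean square to a binary sequence.

Two finer questions are not answered here. The proof gives no explicit rate at which the least PAPR tends to $1$. It also gives no lower bound on individual entries, and the entries near the two ends of our sequences are small. We do not know whether all entries of a long Huffman sequence can have modulus $1+o(1)$.

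## Appendix A. Proof of Theorem 4

We use a fourth-order one-bit quantizer. The statement is a case of [12], and the short proof below is the filter argument of [13]. Write $(\Delta u)_j=u_j-u_{j-1}$.

**Lemma 7.** For every $\delta>0$ there is a constant $C$ with the following property. For any $x_1,x_2,\ldots\in[\delta,1-\delta]$, there are $b_j\in\{0,1\}$ and real $u_j$, with $|u_j|\le C$ and $u_j=0$ for $j\le0$, such that

$$x_j-b_j=(\Delta^4u)_j\qquad(j\ge1).$$

*Proof.* For an integer $\sigma\ge2$ and $0\le i\le3$, let $h_i=\prod_{l\ne i}\sigma^l/(\sigma^l-\sigma^i)$, where $0\le l\le3$. By Lagrange interpolation, $\sum_ih_iF(\sigma^i)=F(0)$ for every polynomial $F$ of degree at most $3$. Hence

$$1-\sum_ih_iz^{\sigma^i}=(1-z)^4G(z)$$

for a polynomial $G$. As $\sigma\to\infty$, we have $h_0\to1$ and $h_1,h_2,h_3\to0$. Fix $\sigma$ with $\sum_i|h_i|\le1+2\delta$.

Put $v_j=0$ for $j\le0$. For $j\ge1$, let $y_j=x_j+\sum_ih_iv_{j-\sigma^i}$, let $b_j$ be an element of $\{0,1\}$ nearest to $y_j$, and let $v_j=y_j-b_j$. By induction, $y_j\in[-\frac12,\frac32]$ and $|v_j|\le\frac12$. Take $u$ to be the convolution of $v$ with the coefficients of $G$. ∎

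*Proof of Theorem 4.* Put $\eta=n^{-3/4}$ and $\omega=n^{-2/3}$, so that $r=e^{-2\pi\eta}$. Let

$$P(\theta)=\sum_{k\in\mathbb Z}r^{|k|}e(k\theta)$$

be the Poisson kernel. It is the periodization of $\eta/(\pi(\eta^2+\theta^2))$. Writing $\|\theta\|$ for the distance to the nearest integer, we therefore have

$$\int_0^1|P'''|=O(\eta^{-3}),\qquad\int_0^1\|\theta\|P(\theta)\,d\theta=O(\eta\log n).\tag{1}$$

The argument of the $j$th factor of $B_I(e(\theta))$ has derivative $2\pi P(\theta-\theta_j)$. Also $B_I(1)=\pm1$. Hence

$$B_I(e(\theta))=\pm e(\Phi_I(\theta)),\qquad\Phi_I(\theta)=\int_0^\theta\sum_{j\in I}P(x-\theta_j)\,dx.\tag{2}$$

We choose $I$ in four steps.

*Step 1: Smoothing the jumps.* Let $\Psi'$ be the even 1-periodic function that equals $\Psi_i'$ on the $i$th piece. Choose a smooth, even, 1-periodic $\chi$ with values in $[0,1]$ and $\chi^{(l)}=O(\omega^{-l})$ for each $l$. We require $\chi=0$ within distance $\omega$ of the points $\pm\alpha_i$, and $\chi=1$ at distance at least $2\omega$ from them. Put

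$$\tau=\chi\Psi'+\tfrac12(1-\chi)+\beta,\qquad\Phi(\theta)=n\int_0^\theta\tau .$$

Here $\beta$ is even and 1-periodic. On $[0,\frac12]$ it consists of one bump in each interval $(\alpha_i,\alpha_i+\omega)$ with $i<m$. Each bump is a rescaled copy of a fixed smooth bump, with integral in $[0,1/n)$. Choose these integrals from left to right so that

$$e(\Phi)=f\quad\text{on each interval }(\alpha_{i-1}+2\omega,\ \alpha_i-2\omega).\tag{3}$$

The bumps have height $O(1/(n\omega))=o(1)$, so $\delta/2\le\tau\le1-\delta/2$ for large $n$.

The derivative $\tau^{(l+1)}$ is $O(\omega^{-l-1})$ on a set of measure $O(\omega)$, and is $O(1)$ elsewhere. Consequently, for every fixed $l\ge0$,

$$|\hat\tau(k)|=O\big(|k|^{-1}(1+\omega|k|)^{-l}\big)\qquad(k\ne0).\tag{4}$$

*Step 2: Undoing the Poisson kernel.* Define the real even function

$$\tilde\tau(\theta)=\sum_{|k|\le1/\eta}r^{-|k|}\hat\tau(k)e(k\theta).$$

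Since $\eta/\omega=n^{-1/12}$, estimate (4) with $l$ large shows that $P*\tilde\tau=\tau+O(n^{-3})$ uniformly. For $|k|\le1/\eta$ we have $r^{-|k|}-1=O(\eta|k|)$, so (4) also gives $\tilde\tau-\tau=O(\eta/\omega)$. Thus $\delta/4\le\tilde\tau\le1-\delta/4$ for large $n$.

Let $x_j=\tilde\tau(\theta_j)$. The degree of $\tilde\tau$ is less than $n/2$. Hence $\sum_jx_je(-k\theta_j)$ is $n$ times the $k$th Fourier coefficient of $\tilde\tau$ when $|k|\le n/2$. For all other $k$ it has modulus at most $n$. As $r^{n/2}=\exp(-\pi n^{1/4})$, it follows that

$$\sum_{j=1}^nx_jP(\theta-\theta_j)=n\tau(\theta)+O(n^{-2}).\tag{5}$$

*Step 3: Choosing the zeros.* Let $J=\lfloor n/2\rfloor$. Apply Lemma 7, with $\delta/4$, to $x_1,\dots,x_J$. Set $b_{n+1-j}=b_j$ for $j\le J$, and set $b_{J+1}=0$ if $n$ is odd. Let $I=\{j:b_j=1\}$.

For $0\le\theta\le\frac12$, put

$$K_\theta(t)=\int_0^\theta\big(P(x-t)+P(x+t)\big)\,dx\ \ge0 .$$

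By (2), (5) and the symmetry $x_{n+1-j}=x_j$,

$$\Phi(\theta)-\Phi_I(\theta)=\sum_{j=1}^J(x_j-b_j)K_\theta(\theta_j)+O\big(K_\theta(\tfrac12)\big)+O(n^{-2}).\tag{6}$$

The middle term accounts for the index $J+1$ when $n$ is odd.

*Step 4: Estimating the error.* Redefine $u_j=0$ for $j>J$, and use $\theta_j=(j-\frac12)/n$ for all integers $j$. The sum in (6) equals

$$\sum_{j\in\mathbb Z}(\Delta^4u)_jK_\theta(\theta_j)+O\Big(\sum_{j=J+1}^{J+4}K_\theta(\theta_j)\Big).\tag{7}$$

Sum by parts four times in the first term. A fourth difference of $K_\theta$ with step $1/n$ is at most $n^{-3}$ times the integral of $|K_\theta^{(4)}|$ over the interval that it spans. Moreover, $K_\theta^{(4)}(t)=P'''(\theta-t)+P'''(\theta+t)$. By (1), the first term of (7) is $O((n\eta)^{-3})=O(n^{-3/4})$, uniformly in $\theta$.

The remaining terms of (6) and (7) involve $K_\theta(t)$ with $|t-\frac12|\le4/n$. For such $t$ and $0\le x\le\frac12$, we have $\frac12-x\le\|x\pm t\|+4/n$. By (1),

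$$\int_0^{1/2}K_\theta(t)\,d\theta=\int_0^{1/2}(\tfrac12-x)\big(P(x-t)+P(x+t)\big)\,dx=O(\eta\log n).$$

Therefore $\int_0^{1/2}|\Phi-\Phi_I|=O(n^{-3/4}\log n)$.

Now use (2), (3), conjugate symmetry, and the bound $|A_I-B_I|\le r^n$ on the unit circle. For a suitable sign,

$$\int_0^1\big|\pm A_I(e(\theta))-f(\theta)\big|\,d\theta=O(\omega).$$

This bounds the difference of every pair of Fourier coefficients. By Lemma 2, the coefficients of $\pm A_I$ form the required sequence. ∎

## Appendix B. Proof of Theorem 5

We quote two known results and then prove two lemmas.

**Lemma 8** (van der Corput; [14, Ch. VIII, §1])**.** Let $\Theta$ be a smooth real function on a compact interval, and let $\kappa$ be a smooth monotone function with $0\le\kappa\le1$. There is an absolute constant $C$ such that:

1. if $|\Theta''|\ge L$, then $|\int\kappa\,e(\Theta)|\le CL^{-1/2}$;
2. if $\Theta'$ is monotone and $|\Theta'|\ge L$, then $|\int\kappa\,e(\Theta)|\le CL^{-1}$.

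**Lemma 9** (Frankl–Rödl–Pippenger, in the form of Kahn [15])**.** For every $k\ge2$ and $\gamma>0$ there is $\alpha>0$ with the following property. Give nonnegative weights to the edges of a finite $k$-uniform hypergraph. Suppose that the edges through any one vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight at most $\alpha$. Then there is a matching whose size is at least $1-\gamma$ times the total weight of all edges.

The next two lemmas share the following notation.

- $S=-S\subset\mathbb Z^d$ is a finite set of primitive vectors that spans $\mathbb R^d$, with $d\ge2$. Two of its elements are thus proportional only if they agree up to sign.
- $S_+$ contains one vector from each pair $\pm s$.
- The numbers $q_s=q_{-s}$ are odd primes, distinct for distinct pairs.
- $Q=\prod_{s\in S_+}q_s$ and $m_s=Q/q_s$.

**Lemma 10.** For every $\delta\in(0,1)$ one can choose $d$, $S$, the primes $q_s$, signs $\epsilon_s=\epsilon_{-s}\in\{\pm1\}$, and vectors $v,g\in\mathbb R^d$ so that the following hold, with $w_s=|s\cdot v|$.

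(a) All $w_s$ are positive, and $1-\delta<\sum_{s\in S}m_sw_s<1$.

(b) The function $F(y)=\sum_{s\in S}\epsilon_s\sqrt{m_sw_s}\;e(-s\cdot y)$ satisfies $|F|\le1+\delta$ on $\mathbb R^d$.

(c) There are numbers $\gamma_{s,j}$ of modulus one, with $\gamma_{-s,-j}=\overline{\gamma_{s,j}}$, such that

$$\sum_{j\bmod m_s}\gamma_{s,j}\,e(-jk/m_s)=\sqrt{m_s}\;e(-k^2s\cdot g)\qquad(k\in\mathbb Z).$$

*Proof.* Define $p_0=0$ and

$$p_i=p_{i-1}+\tfrac12(1-p_{i-1}^2)\cos2\pi y_i .$$

Since $|x|+\frac12(1-x^2)\le1$ on $[-1,1]$, we have $|p_i|\le1$. Each $p_i$ is even and has mean zero. Its mean square $\mu_i$ is less than $1$, because $p_i$ is continuous and vanishes somewhere. By the Cauchy–Schwarz inequality,

$$\mu_i\ge\mu_{i-1}+\tfrac18(1-\mu_{i-1})^2 .$$

Hence $\mu_i\to1$. Fix $d\ge2$ with $\mu_d>1-\delta$, and write

$$p_d(y)=\sum_{s\in S}c_se(-s\cdot y),\qquad c_s=c_{-s}\in\mathbb R\setminus\{0\}.$$

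The last nonzero coordinate of each $s\in S$ is $\pm1$, so $s$ is primitive. The $i$th standard basis vector has coefficient $(1-\mu_{i-1})/4>0$, so $S$ spans. Let $\epsilon_s$ be the sign of $c_s$.

Choose $v_0$ with $s\cdot v_0\ne0$ for all $s\in S$. For each $t\in S_+$, choose $\ell_t\in\mathbb Z^d$ that is orthogonal to $t$ but to no element of $S\setminus\{\pm t\}$. Let $\lambda\to\infty$. By the prime number theorem, we can choose the primes with

$$q_s=(1+o(1))\,\lambda\,|s\cdot v_0|/c_s^2 .$$

Put $v=\lambda v_0/Q$. Then $m_sw_s=\lambda|s\cdot v_0|/q_s\to c_s^2$. As $S$ is fixed, (a) and (b) hold for large $\lambda$.

Let $g=\sum_{t\in S_+}\ell_t/q_t$. For large $\lambda$, no $q_t$ divides any of the nonzero integers $\ell_t\cdot s$. So $s\cdot g$ is a fraction whose reduced denominator is exactly $m_s$. A quadratic Gauss sum with odd modulus $m_s$ and leading coefficient prime to $m_s$ has absolute value $\sqrt{m_s}$. Fourier expansion modulo $m_s$ therefore gives the identity in (c). The symmetry of the $\gamma_{s,j}$ follows by conjugation. ∎

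**Example 3.** For $d=2$, the set $S$ consists of $\pm(1,0)$, $\pm(0,1)$, $\pm(2,1)$ and $\pm(2,-1)$, with coefficients $\frac14$, $\frac7{32}$, $-\frac1{64}$ and $-\frac1{64}$. Part (c) splits the harmonic $s$ into $m_s$ equally strong spectral lines. The primes are chosen so that the power of each line matches its sweep rate $w_s$.

**Lemma 11.** Suppose that $w_s=w_{-s}>0$ and $\sum_{s\in S}m_sw_s<1$. Then there are $H\ge1$ and $\vartheta_1,\dots,\vartheta_H\in\mathbb R^d$ such that the closed arcs of $\mathbb R/\mathbb Z$ with

$$\text{center }\ s\cdot\vartheta_h+\frac j{m_s}\quad\text{and length }\ \frac{w_s}H\qquad(1\le h\le H,\ s\in S,\ j\bmod m_s)$$

are pairwise disjoint.

*Proof.* Choose $\gamma>0$ with $\sum_sm_sw_s<1-4\gamma$. For a large integer $K$, there are odd integers $l_s=l_{-s}$ with

$$l_s>\frac{Kw_s}{1-4\gamma},\qquad\sum_{s\in S}m_sl_s\le K.\tag{8}$$

Fix an integer $\mu\ge1/\gamma$, and put $\Lambda=\mu K$. In $\mathbb Z_\Lambda$, place disjoint runs of consecutive residues, called *slots*. For each $s\in S$, use $\mu m_s$ slots of length $l_s$, labeled $s$. Each slot has a center, because its length is odd.

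Let $M$ be a large prime. Implied constants below do not depend on $M$.

*Step 1: Random slots.* Let $c=\lfloor(M-1)/(2\Lambda)\rfloor$, and cut $\{1,\dots,c\Lambda\}\subset\mathbb Z_M$ into $c$ cells of $\Lambda$ consecutive points. In each cell put an independent, uniformly random cyclic shift of the slot pattern. In the negative of each cell put the mirror image, with all labels negated. At most one slot in each of the $2c$ cells wraps around the end of its cell. Call such a slot *broken*.

Let $C_s$ be the set of centers of slots labeled $s$, broken or not. Then $C_{-s}=-C_s$ and $|C_s|=2c\mu m_s$. Every point of a cell lies in $C_s$ with probability $\pi_s=m_s/K$. Such events are independent for points that lie in different mirror pairs of cells.

*Step 2: A hypergraph.* The vertices are the triples $(s,\xi,b)$ with $s\in S_+$, $\xi\in C_s$ and $b\in\mathbb Z_{q_s}$. For each $s$ there are $V=2c\mu Q$ of them. Take any $y\in\mathbb Z_M^d$ with $s\cdot y\in C_s$ for all $s\in S_+$, and any residues $b_s\in\mathbb Z_{q_s}$. These data define the edge

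$$\{(s,\,s\cdot y,\,b_s):s\in S_+\}.$$

Different data give different edges, since $S$ spans modulo large $M$.

The degree of $(s,\xi,b)$ is $m_sX_{s,\xi}$, where

$$X_{s,\xi}=\#\{y:\ s\cdot y=\xi,\ \ s'\cdot y\in C_{s'}\text{ for all }s'\in S_+\setminus\{s\}\}.$$

Put $\bar X_s=M^{d-1}\prod_{s'\in S_+\setminus\{s\}}\pi_{s'}$. Since $m_s=K\pi_s$, the number $D=m_s\bar X_s$ does not depend on $s$. Every degree is $O(D)$, and two distinct vertices lie in $O(M^{d-2})=O(D/M)$ common edges.

*Step 3: Almost all degrees are close to $D$.* We claim that

$$\mathbb E\sum_{\xi\in C_s}X_{s,\xi}^{\,i}=M\pi_s\bar X_s^{\,i}\,\big(1+O(1/M)\big)\qquad(i=0,1,2).\tag{9}$$

For $i=2$, the left side is a sum over the $M^{2d-1}$ pairs $(y,y')$ with $s\cdot y=s\cdot y'$. On this subspace, consider the linear forms $s\cdot y$, $s'\cdot y$ and $s'\cdot y'$, for $s'\in S_+\setminus\{s\}$. They are nonzero and pairwise nonproportional modulo large $M$. So, for all but $O(M^{2d-2})$ pairs, their values lie in cells belonging to distinct mirror pairs. For those pairs the probability factors, and this proves (9) for $i=2$. The case $i=1$ is the same with one vector $y$, and the case $i=0$ is immediate.

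By (9), $\mathbb E\sum_{\xi\in C_s}(X_{s,\xi}-\bar X_s)^2=O(\bar X_s^2)$. We may therefore fix an outcome in which only $O(1)$ vertices have degree outside $[(1-\gamma)D,(1+\gamma)D]$.

Give weight $1/((1+\gamma)D)$ to every edge that avoids these vertices, and weight zero to the others. The total weight is at least $(1-2\gamma)V-O(1)$, and the weight through any two vertices is $O(1/M)$. By Lemma 9, for large $M$ there is a matching of size at least $(1-3\gamma)V$.

Broken slots account for at most $2cQ\le\gamma V$ vertices. Delete the matching edges that meet them. There remain

$$H\ge(1-4\gamma)V=(1-4\gamma)(1-o(1))\,MQ/K$$

edges. By (8), for large $M$,

$$Qw_s/H<l_s/M\qquad(s\in S).\tag{10}$$

*Step 4: The arcs.* Regard an unbroken slot with center $\xi$ and label $s$ as the open arc of length $l_s/M$ centered at $\xi/M$. These arcs are disjoint.

Let the $h$th remaining edge be given by $y$ and $(b_s)$. Lift $y$ to $\mathbb Z^d$, and put $\vartheta_h=(y/M+\beta)/Q$ with $\beta\in\mathbb Z^d$. For $s\in S_+$, write

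$$Q\,s\cdot\vartheta_h=\xi/M+b,\qquad0\le\xi<M,\quad b\in\mathbb Z .$$

Each $s$ is primitive and the primes $q_s$ are distinct. So the Chinese remainder theorem lets us choose $\beta$ with $b\equiv b_s\pmod{q_s}$ for all $s\in S_+$.

By (10), multiplication by $Q$ maps each arc in the statement into the corresponding slot. For $-s$ this is the mirror slot. Arcs that belong to different slots are therefore disjoint.

Arcs that belong to the same slot, with label $s\in S_+$, have centers $(\xi/M+b+jq_s)/Q$. Since the edges form a matching, the integers $b+jq_s$ are distinct modulo $Q$ for distinct $(h,j)$. These arcs are shorter than $1/Q$, so they too are disjoint. The labels in $-S_+$ follow by reflection. ∎

*Proof of Theorem 5.* Fix $\delta\in(0,\frac18)$. Take the data of Lemma 10, and then $H$ and the $\vartheta_h$ from Lemma 11. Let $\sigma\in(0,1)$ be a small number, to be chosen after these data. None of these choices depends on $n$.

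Divide $[\delta,1-\delta]$ into $H$ equal closed intervals $T_h$. On each $T_h$ choose three smooth functions.

- The function $\chi_h$ takes values in $[\sigma,1]$. It equals $1$ on a fraction at least $1-\delta$ of $T_h$, and equals $\sigma$ on two short end intervals.
- The function $\kappa_h$ takes values in $[0,1]$ and has compact support in the interior of $T_h$. It equals $1$ off the two end intervals, and is monotone on each of them. Extend it by zero outside $T_h$.
- The function $\psi_h$ satisfies $\psi_h''=\chi_h^2$, and $\psi_h'$ vanishes at the midpoint of $T_h$. Thus $|\psi_h'|\le1/(2H)$.

*Definition of the sweep.* For each triple $(h,s,j)$, put

$$\varphi(x)=\Big(s\cdot\vartheta_h+\frac j{m_s}\Big)x+(s\cdot v)\,\psi_h(x)\qquad(x\in T_h).$$

Then $\varphi''=(s\cdot v)\chi_h^2$ does not vanish. So $\varphi'$ maps $T_h$ diffeomorphically onto an arc $\mathcal A_{h,s,j}$, which lies in the corresponding arc of Lemma 11. On $\mathcal A_{h,s,j}$ define

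$$f(\varphi'(x))=\epsilon_s\,\gamma_{s,j}\;e\Big(-\frac{\operatorname{sgn}(s\cdot v)}8\Big)\;e\big(n(x\varphi'(x)-\varphi(x))\big).\tag{11}$$

This has the form $e(n\Psi+c)$, where $\Psi'(\varphi'(x))=x\in[\delta,1-\delta]$ and $\Psi$ is independent of $n$. Replacing $(s,j)$ by $(-s,-j)$ negates the arc and conjugates (11). In particular, no arc contains $0$ or $\frac12$, since such an arc would meet its negative.

By Lemma 10(a), the total length of these arcs is less than $1$ and at least $(1-\delta)^2(1-2\delta)\ge1-4\delta$. The uncovered part of $(0,\frac12)$ thus consists of finitely many gaps, with total length $\lambda\in(0,2\delta]$.

On each gap put $f=e(n\Psi)$, where $\Psi''=(1-2\delta)/\lambda$. Choose the additive constants in $\Psi'$ so that its ranges on the successive gaps are consecutive intervals filling $[\delta,1-\delta]$. Extend $f$ to the reflected gaps by conjugate symmetry. We have now defined a sweep plan, and a sweep $f$ of each order $n$.

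Let $0\le k\le n$ and $t=k/n$. We split the integral for $\hat f(k)$ into three parts. All estimates are uniform in $k$, and $C$ denotes an absolute constant.

*Case 1: The arcs, with weight $\kappa_h$.* Substitute $\theta=\varphi'(x)$. Apart from the constant factor in (11), the contribution of $\mathcal A_{h,s,j}$ is

$$\int\kappa_h(x)\,|\varphi''(x)|\;e\big(n[(x-t)\varphi'(x)-\varphi(x)]\big)\,dx .$$

The bracket has derivative $(x-t)\varphi''(x)$. Its only possible critical point is $x=t$, where its value is $-\varphi(t)$ and its second derivative is $\varphi''(t)$. We use the stationary phase formula with a parameter [16, §7.7] when $t$ is near the support of $\kappa_h$, and integration by parts otherwise. The integral equals

$$n^{-1/2}\kappa_h(t)\chi_h(t)\sqrt{w_s}\;e\Big(\frac{\operatorname{sgn}(s\cdot v)}8\Big)\,e(-n\varphi(t))+O(n^{-3/2}),$$

where the main term is read as zero for $t\notin T_h$.

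The eighth root of unity cancels the one in (11). Also,

$$n\varphi(t)=s\cdot\big(k\vartheta_h+n\psi_h(t)v\big)+jk/m_s .$$

Sum over $j$ with Lemma 10(c), and then over $s$. The main terms for the interval $T_h$ add up to

$$n^{-1/2}\,\kappa_h(t)\chi_h(t)\;F\big(k\vartheta_h+n\psi_h(t)v+k^2g\big).$$

At most one $\kappa_h(t)$ is nonzero. By Lemma 10(b), this part of $\hat f(k)$ has modulus at most $(1+\delta+o(1))\,n^{-1/2}$.

*Case 2: The arcs, with weight $1-\kappa_h$.* This weight is supported where $\chi_h=\sigma$. There the phase $n\Psi(\theta)-k\theta$ has second derivative of modulus $n/(\sigma^2w_s)$. By Lemma 8, the total contribution has modulus at most

$$C\sigma H\sum_{s\in S}m_s\sqrt{w_s}\;\cdot n^{-1/2}.$$

Choose $\sigma$ so small that this is at most $\delta n^{-1/2}$.

*Case 3: The gaps.* Let $\kappa_0>0$ be less than half the shortest of the ranges of $\Psi'$ on the gaps in $(0,\frac12)$. At most two of these ranges come within distance $\kappa_0$ of $t$. Since $\Psi''\ge1/(4\delta)$, each of the corresponding gaps contributes at most $C\sqrt{\delta/n}$ in modulus, by the first part of Lemma 8. On every other gap $|n\Psi'-k|\ge n\kappa_0$, and the second part of Lemma 8 gives $O(1/n)$. The reflected gaps contribute the complex conjugates.

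Adding the three parts, we obtain

$$\limsup_{n\to\infty}\ \sqrt n\max_{0\le k\le n}|\hat f(k)|\le1+2\delta+C\sqrt\delta .$$

Since $C$ is absolute, the right side is less than $1+\varepsilon$ when $\delta$ is small enough. ∎
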